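# The viscous shallow water equations are well posed in critical Besov spaces for every finite $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscous shallow water and barotropic Navier–Stokes equations are known to be well posed for density perturbation and velocity in $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ when $p<2d$, and ill posed when $p\ge 2d$. We show that this threshold disappears when momentum replaces velocity, a change that does not alter the class of data when $p<2d$. We prove local well-posedness for large data for all $d<p<\infty$, and global existence for small, suitably decaying data for arbitrarily large $p$. We also prove norm inflation at $p=\infty$, so the new range is sharp.

## 1. Introduction

On $\mathbb R^d$, $d\ge2$, consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}\big(S(\rho)\nabla u\big)+\nabla P(\rho)=0, \tag{1}
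$$
where
$$S(\rho)H=\mu_1(\rho)H+\mu_2(\rho)H^{T}+\mu_3(\rho)(\operatorname{tr}H)I .$$
The functions $\mu_i$ and $P$ are smooth on $(0,\infty)$, with $\mu_1>0$ and $\mu_1+\mu_2+\mu_3>0$.

The shallow water system of Chen, Miao and Zhang [CMZ1] is the case $d=2$, $\rho=h$, $P=h^2/2$, $\mu_1=\mu_2=\nu h/2$, $\mu_3=\nu h$. The model with viscosity $\nu\operatorname{div}(h\nabla u)$ and the barotropic Navier–Stokes equations are also of the form (1).

We write
$$a=\rho-1,\qquad m=\rho u,\qquad U=(a,m),\qquad \dot{\mathbb X}_p=\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}.$$
The inhomogeneous version of $\dot{\mathbb X}_p$ is $\mathbb X_p$. We use the Littlewood–Paley blocks $\Delta_j$ ($j\ge-1$) and $\dot\Delta_j$ ($j\in\mathbb Z$) of [BCD], and set $f^\ell=\Delta_{-1}f$.

### Previous results

The main theorem of [CMZ1] gives a unique local solution for $a_0\in \dot B^0_{2,1}\cap\dot B^1_{2,1}$ and $u_0\in\dot B^0_{2,1}$ away from vacuum. The solution is global if these norms are small. The best later results in this scale, many stated for constant viscosities, are as follows.

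* **Local theory.** Existence and uniqueness hold for $(a_0,u_0)\in\dot{\mathbb X}_p$ with $p<2d$ [CMZ2, D2]. Continuous dependence in this range was proved in [GYZ, DLLY].
* **Ill-posedness.** The map $(a_0,u_0)\mapsto(a,u)$ is discontinuous in $\dot{\mathbb X}_p$ for $p>2d$ [CMZ4] and for $p=2d$ [IO]. For shallow water, see [LHZ] ($p>4$) and [CN] ($p=4$). The range $p<2d$ is therefore regarded as optimal.
* **Global theory.** Danchin's theorem [D1] was extended to $L^p$ spaces in [ChD, CMZ3, H1], with low frequencies in $\dot B^{d/2-1}_{2,1}$, and then to $d=3$, $p<6$ in [GSY]. The most recent result is due to R. Chen and Z. Guo [CG]. It assumes that $(a_0,u_0)$ is small in $\dot{\mathbb X}_p$ and $U_0^\ell$ is small in $\dot B^\gamma_{q,1}$, where $p<2d$, $q\le p\le 2q$, and
$$2\le q<\frac{3d}{d-1},\qquad \gamma<\frac{3d}{2q}-\frac{d+1}2. \tag{2}$$

In other directions, Haspot [H2] relaxed the summation index of the velocity, and [HMZ, CZZ] treat large smooth radial data.

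### New results

For $p<2d$, multiplication by $\rho_0^{\pm1}$ is bounded on $\dot B^{d/p-1}_{p,1}$. Hence $(a_0,u_0)\in\dot{\mathbb X}_p$ if and only if $(a_0,m_0)\in\dot{\mathbb X}_p$. We show that the second condition gives a well-posed problem for all larger finite $p$.

Let $\mathcal X$ be a space of data. A *solution in $\mathcal X$ on $[0,T]$* is a distributional solution of (1) with $\inf\rho>0$ and
$$U\in C([0,T];\mathcal X),\qquad U(0)=U_0,\qquad u\in L^1(0,T;B^{d/p+1}_{p,1})\cap L^2(0,T;B^{d/p}_{p,1}).$$
The identity $m=\rho u$ is understood for almost every $t$. All the products in (1) are then locally integrable functions.

**Theorem 1 (large data).** *Let $d<p<\infty$, and let $\mathcal X$ be $\dot{\mathbb X}_p$ or $\mathbb X_p$. Let $U^\circ=(a^\circ,m^\circ)\in\mathcal X$ with $\inf(1+a^\circ)>0$. There are $T>0$ and a neighbourhood of $U^\circ$ in which every datum $U_0$ has a solution in $\mathcal X$ on $[0,T]$. The map $U_0\mapsto U$ is continuous into $C([0,T];\mathcal X)$. Solutions in $\mathcal X$ are unique on any time interval.*

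**Theorem 2 (small data).** *Assume $P'(1)>0$. Choose $q$ and a space $\mathcal Y$ in one of two ways:*

* *(i) $\mathcal Y=\dot B^\gamma_{q,1}$, with $q,\gamma$ as in (2);*
* *(ii) $d\in\{2,3\}$, $q=2$ and $\mathcal Y=\dot H^{d/2-1}$.*

*Let $p$ be any finite exponent with $p>d$ and $p\ge 2q$. Let $0<\sigma<1$, and put*
$$\mathcal X=\mathbb X_p\cap\big(B^{\sigma}_{2q,1}\times B^{\sigma-1}_{2q,1}\big).$$
*If $\varepsilon=\|U_0\|_{\mathcal X}+\|U_0^\ell\|_{\mathcal Y}$ is small enough, then (1) has a unique global solution in $\mathcal X$. It satisfies $\sup_t\|U(t)\|_{\mathcal X}\le C\varepsilon$, and $\|U(t)\|_{\mathcal X}\to0$ as $t\to\infty$.*

The index $\sigma$ can be arbitrarily small, so the auxiliary norm can be taken well below the critical regularity.

**Corollary 3.** *Assume $P'(1)>0$. There is a unique global solution in $\dot{\mathbb X}_p$ in each of the following cases.*

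* *(a) $d=2$, $4\le p<\infty$, and $\|U_0\|_{\dot{\mathbb X}_p}+\|a_0\|_{L^2}+\|m_0\|_{H^{-1}}$ is small.*
* *(b) $p=2q>d$ with $q,\gamma$ as in (2), and $\|U_0\|_{\dot{\mathbb X}_p}+\|U_0^\ell\|_{\dot B^\gamma_{q,1}}$ is small.*

**Theorem 4 (sharpness).** *For every $\delta>0$ there is a divergence-free $u_0\in C_c^\infty$ with $\|u_0\|_{\dot B^{-1}_{\infty,1}}\le\delta$ and the following property. The solution with $\rho_0=1$ and $m_0=u_0$ exists up to a time $t_*\le\delta$ at which $\|m(t_*)\|_{B^{-1}_{\infty,1}}\ge1/\delta$.*

### Comparison with earlier work

Theorem 1 replaces $p<2d$ by $p<\infty$. It is consistent with the ill-posedness results above, which concern the norm of $u$. For example, the data used in [CN] for $\dot{\mathbb X}_4$ have $\rho_0=1$. By Theorem 1 their momentum stays small, so the inflation comes only from the division $u=m/\rho$.

The data classes of Theorem 2 contain those of [CMZ1] and [CG]. For $d=2,3$ they also contain those of [D1, ChD, CMZ3, H1]. Corollary 3(b) needs no auxiliary norm at high frequencies. It reaches $p<12$ instead of $p<4$ when $d=2$, and $p<9$ instead of $p<6$ when $d=3$. We do not know whether the auxiliary norm can be dropped for $p\ge 6d/(d-1)$.

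For an example with $d=2$, take real profiles with $\hat\phi,\hat\psi\in C_c^\infty$ and set
$$h_0=1+N^{-\alpha}\phi(x)\cos Nx_1,\qquad m_0=N^{1-\alpha}\psi(x)\cos Nx_1 .$$
The $\dot{\mathbb X}_p$ norm has order $N^{2/p-\alpha}$, so smallness for some $p<4$ requires $\alpha>1/2$. Corollary 3(a) gives a global solution for every $\alpha>0$ once $N$ is large.

### Method and credit

We use Lagrangian coordinates, following Danchin [D2]. The main point is Lemma 6, which estimates the linearized problem without ever multiplying a distribution of negative order by the density. That lemma is in the spirit of Da Prato–Grisvard theory. It is closely related to H. Xu's $L^1$ maximal regularity for the Lamé system with rough density [X].

The global argument iterates the local theory over time steps of a fixed large length. The use of momentum at low frequencies comes from [HZ, GSY], and the use of local smoothing from [CG]. Theorem 4 uses the high-to-low frequency transfer of [BP, W], with separated bumps as in [CN].

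## 2. Function spaces

Fix $1<r\le p<\infty$, $s\in[d/p,1)$ and $\sigma\in(0,1)$. Set
$$\mathcal B^k=B^{s+k}_{p,1}\cap B^{\sigma+k}_{r,1}\quad(k=-1,0,1),\qquad E_T=L^1(0,T;\mathcal B^1)\cap L^2(0,T;\mathcal B^0).$$
The three theorems use the following parameters:

* Theorem 1: $r=p$ and $\sigma=s=d/p$.
* Theorem 2: $r=2q$ and $s=d/p$.
* Theorem 4: $r=p$ and $\sigma=s=1/2$.

We write $\mathcal X=\mathcal D\times\mathcal M$. This is $\mathcal B^0\times\mathcal B^{-1}$, except in the homogeneous case of Theorem 1, where it is $\dot{\mathbb X}_p$. In both cases
$$\mathcal B^0\subset\mathcal D\subset C_0,\qquad \mathcal M\subset\mathcal B^{-1},\qquad \nabla:\mathcal D\to\mathcal M,\qquad \|f\|_{\mathcal B^1}\simeq\|f\|_{\mathcal B^0}+\|\nabla f\|_{\mathcal B^0}.$$
Schwartz functions are dense in all these spaces.

For $0<\alpha<1$ one has
$$\|f\|_{\dot B^\alpha_{q,1}}\simeq\int\|f(\cdot+h)-f\|_q\,|h|^{-d-\alpha}\,dh,$$
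with constants independent of $q$ [BCD, Ch. 2]. Hence $\mathcal B^0$ and $\mathcal D$ are algebras, and Lipschitz functions vanishing at $0$ act boundedly on them.

Let $\Phi$ be smooth near a compact convex set that contains $0$ and the values of $f$ and $g$. Writing $\Phi(f)-\Phi(g)=\int_0^1\Phi'(g+t(f-g))\,dt\,(f-g)$ gives
$$\|\Phi(f)-\Phi(g)\|_{\mathcal D}\le C\big(|\Phi'(0)|+\|f\|_{\mathcal D}+\|g\|_{\mathcal D}\big)\|f-g\|_{\mathcal D}. \tag{3}$$

Let $\mathcal G$ be the set of $C^1$ diffeomorphisms $X$ of $\mathbb R^d$ with $\|\nabla X\|_\infty\le2$ and $\|\nabla X^{-1}\|_\infty\le2$. Define
$$X_\#g=\big(g/|\det\nabla X|\big)\circ X^{-1}.$$
This operator is the transpose of $f\mapsto f\circ X$.

**Lemma 5.** *The map $f\mapsto f\circ X$ is bounded on $\mathcal B^0$ and $\mathcal D$, and $X_\#$ extends boundedly to $\mathcal M$, uniformly in $X\in\mathcal G$. If $X_n,X\in\mathcal G$ and $X_n^{\pm1}\to X^{\pm1}$ in $C^1_{\rm loc}$, the corresponding operators converge strongly.*

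*Proof.* For every $q$,
$$\|(\Delta_kf)\circ X\|_q+2^{-k}\|\nabla((\Delta_kf)\circ X)\|_q\le C\|\Delta_kf\|_q .$$
So $f\mapsto\Delta_j((\Delta_kf)\circ X)$ has norm at most $C\min(1,2^{k-j})$ on $L^q$. By transposition, $\Delta_jX_\#\Delta_k$ has norm at most $C\min(1,2^{j-k})$. For $0<\alpha<1$,
$$\sum_j2^{j\alpha}\min(1,2^{k-j})\le C2^{k\alpha},\qquad \sum_j2^{j(\alpha-1)}\min(1,2^{j-k})\le C2^{k(\alpha-1)} .$$
Together with $\Delta_k=\sum_{|l-k|\le1}\Delta_l\Delta_k$, this proves boundedness. The same computation applies to $\dot\Delta_j$.

Strong convergence holds on $L^q$, $q<\infty$, by density of $C_c$. It passes to the Besov spaces by dominated convergence in the sums over $j$ and $k$. ∎

## 3. The linear estimate

Let $\rho^\circ\in1+C_0$ with $\inf\rho^\circ>0$. Put
$$\mathcal L^\circ=\mu_1(\rho^\circ)\Delta+(\mu_2+\mu_3)(\rho^\circ)\nabla\operatorname{div}.$$
The symbol of $-(\rho^\circ)^{-1}\mathcal L^\circ$ is symmetric and uniformly positive definite. Its coefficients are continuous and have a limit at infinity.

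We use the classical resolvent estimate for such systems [DHP, §5]. For $1<q<\infty$ there are $K$ and $z_0$ such that, if $|\arg z|\le3\pi/4$ and $|z|\ge z_0$, then $z\rho^\circ-\mathcal L^\circ:W^{2,q}\to L^q$ is invertible and
$$[w]_z:=|z|\|w\|_q+|z|^{1/2}\|\nabla w\|_q+\|\nabla^2w\|_q\le K\|(z\rho^\circ-\mathcal L^\circ)w\|_q. \tag{4}$$
If $\rho^\circ=1$, Mikhlin's theorem gives (4) for all $z\neq0$ in the sector.

Given $\varrho\in L^\infty$ and $\rho_*\in W^{1,\infty}$, put $\mathcal L_*=\operatorname{div}(S(\rho_*)\nabla\,\cdot)$. Consider the problem
$$\varrho\, v(t)=m_0+\int_0^t(\mathcal L_*v+f)\,d\tau\qquad\text{for a.e. }t\in(0,T). \tag{5}$$

**Lemma 6.** *(a) Let $(r,\sigma)=(p,s)$. There are $\eta_0>0$ and $C$, depending on $\rho^\circ$ but not on $\rho_*$ or $\varrho$, with the following property. Suppose $\|\rho_*-\rho^\circ\|_\infty\le\eta_0$. Then there is $T_*=T_*(\rho_*)\in(0,1]$ such that, for $T\le T_*$ and $\|\varrho-\rho^\circ\|_\infty\le\eta_0$, problem (5) has a unique solution $v=\mathcal T_\varrho(m_0,f)\in E_T$ for all $m_0\in\mathcal B^{-1}$ and $f\in L^1_T\mathcal B^{-1}$. For every $\Lambda\ge0$,*
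$$\|e^{-\Lambda t}v\|_{E_T}\le C\big(\|m_0\|_{\mathcal B^{-1}}+\|e^{-\Lambda t}f\|_{L^1_T\mathcal B^{-1}}\big). \tag{6}$$
*For two such densities $\varrho,\varrho'$,*
$$\|(\mathcal T_\varrho-\mathcal T_{\varrho'})(m_0,f)\|_{E_T}\le C\|\varrho-\varrho'\|_\infty\big(\|m_0\|_{\mathcal B^{-1}}+\|f\|_{L^1_T\mathcal B^{-1}}\big). \tag{7}$$

*(b) If $\rho^\circ=\rho_*=1$, the same holds for all $(r,\sigma)$ and every finite $T$, with $C$ depending on $T$.*

*Proof.* **Step 1: the semigroup.** Let $q\in\{p,p',r,r'\}$ and $\eta_0\le\frac12\inf\rho^\circ$. Then
$$\|(z\varrho-\mathcal L_*)w-(z\rho^\circ-\mathcal L^\circ)w\|_q\le C\big(\eta_0+|z|^{-1/2}\|\nabla\rho_*\|_\infty\big)[w]_z .$$
Choose $\eta_0$, and then $T_*\le\min(1,1/z_0)$, so that the right side is at most $[w]_z/(2K)$ for $|z|\ge1/T_*$. In case (b) no restriction on $|z|$ is needed.

A Neumann series gives $R_\varrho(z)=(z\varrho-\mathcal L_*)^{-1}$, with
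$$[R_\varrho(z)g]_z\le2K\|g\|_q .$$
In case (b) this series is built from a Fourier multiplier, so its realizations on $L^p$ and $L^r$ agree.

Thus $A=\varrho^{-1}\mathcal L_*$, with domain $W^{2,q}$, generates an analytic semigroup. Let $\Gamma_t$ be the boundary of $\{|\arg z|\le3\pi/4,\ |z|\ge1/t\}$, and put
$$W(t)=e^{tA}\varrho^{-1}=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}R_\varrho(z)\,dz .$$
For $0<t\le T$ this formula gives
$$\|W(t)\|_{q\to q}+t\|\nabla^2W(t)\|_{q\to q}\le C. \tag{8}$$

**Step 2: smoothing on both sides.** Put $\omega_j(t)=\min\{1,(4^jt)^{-1}\}$. By (8) and Bernstein's inequality,
$$\|\Delta_jW(t)\|_{q\to q}\le C\omega_j(t).$$
For $j=-1$ we use that $\omega_{-1}$ is bounded below on $(0,T]$.

The operator $\mathcal L_*$ is formally symmetric. Hence the transpose of $R_\varrho(z)$ on $L^q$ is $R_\varrho(z)$ on $L^{q'}$, and the same is true of $W(t)$. Therefore
$$\|W(t)\Delta_k\|_{q\to q}\le C\omega_k(t).$$
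The semigroup law reads $W(t)=W(t/2)\,\varrho\,W(t/2)$. It follows that
$$\|\Delta_jW(t)\Delta_k\|_{q\to q}\le C\omega_j(t)\omega_k(t). \tag{9}$$
In this factorization the density acts only on $L^q$, so it needs no regularity.

**Step 3: existence and (6).** For $0<\alpha<2$ we have $\sum_j2^{j\alpha}\omega_j(t)\le Ct^{-\alpha/2}$. So (9) gives
$$\|W(t)\Delta_kg\|_{B^\alpha_{q,1}}\le Ct^{-\alpha/2}\omega_k(t)\|\Delta_kg\|_q .$$
For $0<s<1$, the substitution $t=4^{-k}\tau$ shows that
$$\int_0^\infty t^{-(s+1)/2}\omega_k\,dt+\Big(\int_0^\infty t^{-s}\omega_k^2\,dt\Big)^{1/2}=C\,2^{k(s-1)} .$$
The same holds with $\sigma$ in place of $s$. Summing over $k$ yields
$$\|W(\cdot)g\|_{E_T}\le C\|g\|_{\mathcal B^{-1}}.$$

For smooth, rapidly decaying data, set
$$v(t)=W(t)m_0+\int_0^tW(t-\tau)f(\tau)\,d\tau .$$
This is the mild solution of $v'=Av+\varrho^{-1}f$ with $v(0)=\varrho^{-1}m_0$, so it satisfies (5). Minkowski's inequality gives (6). General data are handled by density.

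**Step 4: proof of (7).** Let $W'$ correspond to $\varrho'$, and put $Z=W-W'$. The identity
$$R_\varrho-R_{\varrho'}=zR_\varrho(\varrho'-\varrho)R_{\varrho'}$$
gives (8) for $Z$, with the extra factor $\|\varrho-\varrho'\|_\infty$. Moreover,
$$Z(2t)=Z(t)\varrho W(t)+W'(t)(\varrho-\varrho')W(t)+W'(t)\varrho'Z(t).$$
So (9) holds for $Z$ with the same factor, and Step 3 applies.

**Step 5: uniqueness.** Let $v\in E_T$ solve (5) with zero data, and put $V=\int_0^tv$. Then $V\in C([0,T];W^{1,p})$, $V'\in L^2_TL^p$ and $\varrho V'=\mathcal L_*V$.

Fix a large real $z$ and put $g=\varrho(zV-V')\in L^2_TL^p$. For a.e. $t$, the function $V-R_\varrho(z)g$ annihilates $(z\varrho-\mathcal L_*)W^{2,p'}=L^{p'}$. Hence $V=R_\varrho(z)g\in L^2_TW^{2,p}$. So $V$ is a strong solution of $V'=AV$ with $V(0)=0$, and therefore $V=0$. ∎

## 4. Local theory

### 4.1 Lagrangian coordinates

For $v\in E_T$ put
$$X(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad M=M[v]=\int_0^t\nabla v\,d\tau,\qquad F=I+M,\qquad J=\det F .$$
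Then $\|M\|_{C([0,T];\mathcal B^0)}\le C\|v\|_{E_T}$. Suppose that $|M|\le1/2$ everywhere, in operator norm. Then $X(t)\in\mathcal G$.

With $\rho_0=1+a_0$, define
$$\Sigma=J\Big[S(\rho_0/J)(\nabla v\,F^{-1})-\big(P(\rho_0/J)-P(1)\big)I\Big]F^{-T}=:\mathbb A(a_0,M)\nabla v+\Pi(a_0,M).$$
The functions $\mathbb A$ and $\Pi$ are smooth on $\{a>-1,\ |M|<1\}$. They satisfy
$$\mathbb A(a,0)=S(1+a),\qquad \Pi(a,M)=-P'(1)(a-\operatorname{tr}M)I+O(|a|^2+|M|^2). \tag{10}$$
The Lagrangian form of (1) is
$$\rho_0v(t)=m_0+\int_0^t\operatorname{div}\Sigma\,d\tau . \tag{11}$$
We now check that the two forms are equivalent at our regularity.

**Test functions.** Let $u=v\circ X^{-1}$ and $\bar\phi=\phi\circ X$. Suppose one of $\phi,\bar\phi$ lies in $C_c^\infty((0,T)\times\mathbb R^d)$. Then the other has compact support, a bounded spatial gradient, and a time derivative in $L^2$. The chain rule gives
$$\partial_t\bar\phi=(\partial_t\phi+u\cdot\nabla\phi)\circ X,\qquad \nabla\bar\phi=(\nabla\phi\circ X)F .$$
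By mollification, such functions are admissible test functions, since the velocities lie in $L^2_TL^\infty$ and the stresses in $L^1_TL^\infty$.

The substitution $x=X(t,y)$ therefore shows that the mass equation is equivalent to $\partial_t(J\,\rho\circ X)=0$. Given $J\,\rho\circ X=\rho_0$, the momentum equation is equivalent to $\partial_t(\rho_0v)=\operatorname{div}\Sigma$.

**From (11) to (1).** Let $v\in E_T$ solve (11) with $|M|\le 1/2$. By (3), $\Sigma\in L^1_T\mathcal D$. Hence
$$\bar U=(\bar a,\bar m):=(\rho_0/J-1,\ \rho_0v)\in C([0,T];\mathcal X).$$
Set $u=v\circ X^{-1}$ and $U=(\bar a\circ X^{-1},X_\#\bar m)$. Then $m=\rho u$ and $\nabla u=(\nabla v\,F^{-1})\circ X^{-1}$. Lemma 5 gives $u\in E_T$, $U\in C([0,T];\mathcal X)$, and
$$\|U(t)\|_{\mathcal X}\le C_\#\|\bar U(t)\|_{\mathcal X},\qquad\text{with } C_\#\text{ independent of }T. \tag{12}$$
Thus $(\rho,u)$ is a solution in $\mathcal X$.

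**From (1) to (11).** Take a solution as in Theorem 1. Since $u\in L^1_TC^1_b$, it has a $C^1$ flow $X$. After shortening $T$, the matrix $M=\nabla X-I$ satisfies $|M|\le1/2$.

By Lemma 5, $v=u\circ X\in L^2_T\mathcal B^0$ and $H=(\nabla u)\circ X\in L^1_T\mathcal B^0$. We have $M'=H+HM$ and $M(0)=0$, a linear differential equation that can be solved in the algebra $\mathcal B^0$. Hence $\nabla v=M'\in L^1_T\mathcal B^0$, so $v\in E_T$.

Finally, $\rho_0v=(X^{-1})_\#m$ is continuous in $\mathcal M$ and equals $m_0$ at $t=0$. So (11) holds.

### 4.2 Proof of Theorem 1

Let $\rho^\circ=1+a^\circ$, and let $\eta\in(0,1)$ be small. Choose a Schwartz function $a_*$ with $\|a_*-a^\circ\|_{\mathcal D}\le\eta$, and put $\rho_*=1+a_*$.

We consider data with $\|U_0-U^\circ\|_{\mathcal X}\le\eta$ and velocities with $\|v\|_{E_T}\le\eta$, where $T\le T_*$. For small $\eta$, Lemma 6(a) applies and $|M|\le1/2$. Equation (11) is then equivalent to
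$$v=\Psi_{U_0}(v):=\mathcal T_{\rho_0}\big(m_0,\operatorname{div}\mathcal N(a_0,v)\big),$$
where
$$\mathcal N(a_0,v)=\big[\mathbb A(a_0,M)-\mathbb A(a_*,0)\big]\nabla v+\Pi(a_0,M).$$

By (3),
$$\|\mathcal N(a_0,v)\|_{L^1_T\mathcal D}\le C(\eta^2+T),$$
$$\|\mathcal N(a_0,v)-\mathcal N(a_0',v')\|_{L^1_T\mathcal D}\le C(\eta+T)\big(\|v-v'\|_{E_T}+\|a_0-a_0'\|_{\mathcal D}\big).$$
Combining these bounds with (6) and (7), we get
$$\|\Psi_{U_0}(v)\|_{E_T}\le\|\mathcal T_{\rho^\circ}(m^\circ,0)\|_{E_T}+C_1\big(\|U_0-U^\circ\|_{\mathcal X}+\eta^2+T\big),$$
$$\|\Psi_{U_0}(v)-\Psi_{U_0'}(v')\|_{E_T}\le C_1(\eta+T)\|v-v'\|_{E_T}+C_1\|U_0-U_0'\|_{\mathcal X}.$$
The constant $C_1\ge1$ depends on $U^\circ$, but not on $\eta$, $a_*$ or $T$.

**Existence.** First fix $\eta\le1/(4C_1)$. This determines $a_*$ and $T_*$. Next choose $T\le\min\{T_*,\eta/(4C_1)\}$ so that
$$\|\mathcal T_{\rho^\circ}(m^\circ,0)\|_{E_T}\le\eta/4.$$
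This is possible because the $E_T$ norm of a fixed function tends to $0$ with $T$.

If $\|U_0-U^\circ\|_{\mathcal X}\le\eta/(4C_1)$, then $\Psi_{U_0}$ maps the ball of radius $\eta$ into itself and is a $\frac12$-contraction there. By §4.1, its fixed point gives a solution.

**Continuity.** The fixed point $v\in E_T$ is a Lipschitz function of $U_0$. By (3) and (11), so are $\bar U\in C([0,T];\mathcal X)$ and $X-\mathrm{id}\in C([0,T];C^1_b)$.

Suppose $U_0^n\to U_0$ and $t_n\to t$. Lemma 5 gives $U^n(t_n)\to U(t)$ in $\mathcal X$. Hence $U^n\to U$ uniformly on $[0,T]$.

**Uniqueness.** Take two solutions with datum $U^\circ$. On a short interval, their Lagrangian velocities lie in the ball of radius $\eta$. By §4.1 and the uniqueness in Lemma 6, both are fixed points of $\Psi_{U^\circ}$, so they coincide there. By time continuity, the argument can be restarted at the last time up to which the solutions agree. ∎

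### 4.3 Small data on a fixed long interval

Let $\mathcal L=\operatorname{div}(S(1)\nabla\,\cdot)$. Let $G(t)$ be the Fourier multiplier that solves
$$\partial_ta+\operatorname{div}m=0,\qquad \partial_tm-\mathcal Lm+P'(1)\nabla a=0 .$$

**Proposition 7.** *Let $\mathcal X=\mathcal B^0\times\mathcal B^{-1}$ and $T<\infty$. There are $\delta_T,C_T>0$ such that, if $\delta=\|U_0\|_{\mathcal X}\le\delta_T$, then (11) has a solution on $[0,T]$ with $|M|\le1/2$ and*
$$\|v\|_{E_T}+\|u\|_{E_T}+\sup_{t\le T}\|U(t)\|_{\mathcal X}\le C_T\delta. \tag{13}$$
*Writing $G(t)U_0=(a_L,v_L)$, we also have*
$$\|v-v_L\|_{E_T}+\sup_{t\le T}\|\bar U(t)-G(t)U_0\|_{\mathcal X}\le C_T\delta^2. \tag{14}$$

*Proof.* Take $\rho^\circ=\rho_*=1$. By (10),
$$\mathcal N=-P'(1)(a_0-\operatorname{tr}M)I+\mathcal N_2,$$
where $\mathcal N_2$ is at least quadratic. Suppose $\|a_0\|_{\mathcal B^0}$ and $\|v\|_{E_T}$ are $O(\delta)$. Then (3) shows that $\mathcal N_2$ is $O(\delta^2)$ in $L^1_T\mathcal B^0$, with Lipschitz constant $O(\delta)$ in $v$.

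Equip $E_T$ with the equivalent norm $\|v\|_\Lambda=\|e^{-\Lambda t}v\|_{E_T}$. Then
$$\|e^{-\Lambda t}M[v]\|_{L^1_T\mathcal B^0}\le C\Lambda^{-1}\|v\|_\Lambda .$$
By (6), we can fix $\Lambda$ so that
$$v\mapsto\mathcal T_\varrho\big(0,P'(1)\nabla\operatorname{tr}M[v]\big)$$
has norm at most $1/4$ whenever $\|\varrho-1\|_\infty\le\eta_0$. For small $\delta$, the map $\Psi_{U_0}$ is then a contraction on a ball of radius $C_T\delta$. With §4.1, this proves existence and (13).

The affine map $v\mapsto\mathcal T_1\big(m_0,-P'(1)\nabla(a_0-\operatorname{tr}M[v])\big)$ is also a contraction. Its fixed point is $v_L$, and $a_L=a_0-\operatorname{tr}M[v_L]$. Subtracting the two fixed point equations and using (7) gives
$$\|v-v_L\|_\Lambda\le\tfrac14\|v-v_L\|_\Lambda+C_T\delta^2 .$$
The rest of (14) follows from two identities. First, $\bar a=a_0-\operatorname{tr}M+O(\delta^2)$ in $\mathcal B^0$. Second,
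$$\bar m-v_L=\int_0^t\operatorname{div}\Big[S(1)\nabla(v-v_L)+P'(1)\operatorname{tr}M[v-v_L]\,I+\mathcal N_2\Big]d\tau .\qquad∎$$

**Remark 8.** Suppose $a_0=0$, $r=p\ge2d$ and $s=\sigma=1/2$. Then $\delta_T$ and $C_T$ can be taken independent of $p$. They are also uniform when $P$ is replaced by $\lambda P$ with $0\le\lambda\le1$.

Indeed, only $\mathcal T_1$ is used in this case. The operator $W(t)=e^{t\mathcal L}$ has kernel $t^{-d/2}K(x/\sqrt t)$ with $K$ a Schwartz function, so (8) holds uniformly in the Lebesgue exponent. The constants in Bernstein's inequality and in §2 are uniform as well.

## 5. Global existence

In this section $r=2q$ and $s=d/p$. Put $c_s=\sqrt{P'(1)}$ and $\bar\nu=(\mu_1+\mu_2+\mu_3)(1)$.

### 5.1 The linear flow

We recall the standard structure of $G$ (compare [ChD, CMZ3, GSY]). The divergence-free part of $m$ evolves by $e^{\mu_1(1)t\Delta}$. With $b=|D|^{-1}\operatorname{div}m$ and $k=|\xi|$, the pair $(\hat a,\hat b)$ evolves by the matrix
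$$A(k)=\begin{pmatrix}0&-k\\ c_s^2k&-\bar\nu k^2\end{pmatrix}.$$
Its eigenvalues have negative real part for $k>0$. So on any compact annulus, the symbol of $G(t)$ and its derivatives decay exponentially in $t$.

**High frequencies.** In the variables $(\hat a,\hat b/k)$ the matrix becomes
$$k^2\begin{pmatrix}0&-1\\ c_s^2k^{-2}&-\bar\nu\end{pmatrix}.$$
For large $k$ its spectral projections are analytic in $k^{-2}$. Its eigenvalues have convergent expansions $-c_s^2/\bar\nu+O(k^{-2})$ and $-\bar\nu k^2+O(1)$. Hence, in these variables, the derivatives of order $n$ of the symbol are $O(e^{-ct}|\xi|^{-n})$ on $|\xi|\ge1/2$.

Apply this to each block $j\ge0$, and use Bernstein's inequality for $j=-1$. We obtain
$$\|G(t)U\|_{\mathcal X}\le C_2e^{-ct}\|U\|_{\mathcal X}+C(t)\|U^\ell\|_r , \tag{15}$$
with $C_2$ independent of $t$.

**Low frequencies.** The matrix $A(k)/k$ is analytic at $k=0$, where it has simple eigenvalues $\pm ic_s$. So the spectral projections are analytic near $k=0$, and the eigenvalues of $A(k)$ are $\pm ic_sk-\bar\nu k^2/2+O(k^3)$. Rescaling to the unit annulus gives, for $j\le0$,
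$$G(t)\dot\Delta_jf=\sum_{\iota\in\{0,\pm1\}}K_{j,\iota}(t)*e^{i\iota c_st|D|}\dot\Delta_jf,\qquad \|K_{j,\iota}(t)\|_1\le Ce^{-2c4^jt}. \tag{16}$$

**Lemma 9.** *In either case of Theorem 2 there is $\theta\in[2,\infty)$ such that*
$$\|G(t)U_0^\ell\|_{L^\theta(\mathbb R_+;L^r)}\le C\|U_0^\ell\|_{\mathcal Y}. \tag{17}$$
*Moreover, let $T\ge1$ and $I_n=[nT,(n+1)T]$. If $Q(t)$ has spectrum in $\{|\xi|\le4/3\}$ and $b_n=\|Q\|_{L^1(I_n;L^q)}$, then*
$$\Big\|\int_0^tG(t-\tau)(0,\operatorname{div}Q(\tau))\,d\tau\Big\|_{L^\theta(\mathbb R_+;L^r)}\le C_T\|(b_n)\|_{\ell^{\theta/2}} . \tag{18}$$

*Proof in case (ii).* Take $2/\theta=1-d/4$. The symbol of $G(t)$ is $O(e^{-ct|\xi|^2})$ for $|\xi|\le4/3$. So (17) follows from
$$L^\infty_t\dot H^{d/2-1}\cap L^2_t\dot H^{d/2}\subset L^\theta_t\dot H^{d/4}\subset L^\theta_tL^4 .$$
The same symbol bound gives
$$\|G(t)(0,\operatorname{div}Q)\|_4\le C(1+t)^{-1/2-d/8}\|Q\|_2 .$$
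Since $1/2+d/8=1-1/\theta$ and $\theta>2$, the discrete Hardy–Littlewood–Sobolev inequality gives (18).

*Proof in case (i).* Put
$$s_q=(d-1)\Big(\frac12-\frac1q\Big),\qquad \beta=\min\Big\{\frac1q,\frac{s_q}2\Big\},\qquad \kappa_0=s_q-\beta,\qquad q_*=\frac{2(d+1)}{d-1}.$$

**Choice of exponents.** We claim that there are $\theta<\infty$ and $\kappa>\kappa_0$ with
$$2\beta\le\frac2\theta\le1,\qquad \frac2\theta-1+\frac d{2q}-\kappa>0,\qquad \gamma<\frac d{2q}-\frac2\theta-\kappa . \tag{19}$$
The number $\zeta=1-1/q+\beta$ is positive and lies in $[2\beta,1]$. A direct computation gives
$$\zeta-1+\frac d{2q}-\kappa_0=\min\Big\{\frac{d-2}{2q},\ \frac{3d}{2q}-\frac{d-1}2\Big\},\qquad \frac d{2q}-\zeta-\kappa_0=\frac{3d}{2q}-\frac{d+1}2 .$$
If $d\ge3$, the minimum is positive by (2), and we take $2/\theta=\zeta$. If $d=2$, the minimum is $0$. In that case $q<6=q_*$, so $\zeta<1$, and we take $2/\theta$ slightly larger than $\zeta$. In both cases (19) holds for $\kappa$ close enough to $\kappa_0$.

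**Wave estimate.** We use the local smoothing estimate that follows from Bourgain–Demeter decoupling ([BD]; see also [CG, §2]). For $q_*\le q<\infty$ and $\epsilon>0$,
$$\|e^{it|D|}f\|_{L^q([1,2]\times\mathbb R^d)}\le C\|f\|_{W^{s_q-1/q+\epsilon,\,q}} .$$
Rescaling and summing over dyadic time intervals gives, for $N\ge1$,
$$\|e^{\pm it|D|}\dot\Delta_0f\|_{L^{1/\beta}(0,N;L^q)}\le CN^{s_q+\epsilon}\|f\|_q .$$
This last bound also holds for $2\le q\le q_*$, by interpolation between $q=q_*$ and conservation of the $L^2$ norm.

By Hölder's inequality in time, the $L^\theta(0,N;L^q)$ norm is at most $CN^{1/\theta+\kappa}\|f\|_q$. Rescale to frequency $2^j$, and use (16) and Bernstein's inequality. For $j\le0$ we get
$$\|e^{c4^jt}G(t)\dot\Delta_jf\|_{L^\theta(\mathbb R_+;L^r)}\le C\,2^{j(\frac d{2q}-\frac2\theta-\kappa)}\|\dot\Delta_jf\|_q . \tag{20}$$
Summing over $j$ and using the third inequality in (19) proves (17).

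**Duhamel term.** Fix $j\le0$. Group the $I_n$ into consecutive intervals $J_l$, each made of $4^{-j}$ of them. By (20) and Minkowski's inequality, the $j$-th block of the integral in (18) has $L^\theta(J_l;L^r)$ norm at most
$$C\,2^{j(1+\frac d{2q}-\frac2\theta-\kappa)}\sum_{l'\le l}e^{-c(l-l')}\|Q\|_{L^1(J_{l'};L^q)} .$$
Hölder's inequality and the inclusion $\ell^{\theta/2}\subset\ell^\theta$ give
$$\Big(\sum_l\|Q\|_{L^1(J_l;L^q)}^\theta\Big)^{1/\theta}\le4^{-j(1-2/\theta)}\|(b_n)\|_{\ell^{\theta/2}} .$$
By Young's inequality, the $j$-th block therefore contributes at most
$$C\,2^{j(\frac2\theta-1+\frac d{2q}-\kappa)}\|(b_n)\|_{\ell^{\theta/2}} .$$
This is summable over $j\le0$ by (19). ∎

### 5.2 Proof of Theorem 2

The constants $C_\#$ in (12) and $C_2$ in (15) do not depend on $T$. Fix $T\ge1$ with $C_\#C_2e^{-cT}\le1/2$. From now on, constants may depend on $T$.

We apply Proposition 7 successively on the intervals $I_n$, restarting the Lagrangian coordinates each time. Put
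$$x_n=\|U(nT)\|_{\mathcal X},\qquad Y_n=\Big(\sum_{k\le n}x_k^\theta\Big)^{1/\theta}.$$
Suppose the solution has been constructed up to time $nT$ and that $Y_n\le\delta_T$. Then it extends to time $(n+1)T$. By (12), (14) and (15),
$$x_{k+1}\le\tfrac12x_k+C\|U^\ell(kT)\|_r+Cx_k^2\qquad(k\le n). \tag{21}$$

To control the low frequencies we return to (1). Since $u=m-au$,
$$U^\ell(t)=G(t)U_0^\ell+\int_0^tG(t-\tau)(0,\operatorname{div}Q)\,d\tau, \tag{22}$$
where
$$Q=\Delta_{-1}\Big[-\rho u\otimes u+(S(\rho)-S(1))\nabla u-S(1)\nabla(au)-\big(P(\rho)-P(1)-P'(1)a\big)I\Big].$$
Because $r=2q$ and $\nabla\Delta_{-1}$ is bounded on $L^q$,
$$\|Q\|_q\le C\big(\|u\|_r^2+\|a\|_r\|\nabla u\|_r+\|a\|_r^2\big).$$
By (13), $\|Q\|_{L^1(I_k;L^q)}\le Cx_k^2$. Apply Lemma 9, with $Q$ extended by zero after time $(n+1)T$. This gives
$$\|U^\ell\|_{L^\theta(0,(n+1)T;L^r)}\le C(\varepsilon+Y_n^2). \tag{23}$$

The symbol of $G(t)$ is smooth in $\xi$ for all real $t$. So for $|t|\le T$, the operator $G(t)$ is bounded on $L^r$ functions with spectrum in $\{|\xi|\le4/3\}$. Solving (22) backwards from $t\in I_k$ to $kT$, and averaging in $t$, yields
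$$\|U^\ell(kT)\|_r\le C\|U^\ell\|_{L^\theta(I_k;L^r)}+Cx_k^2 .$$
Insert this in (21), take the $\ell^\theta$ norm over $k\le n$, and use (23) and $x_0\le\varepsilon$. The result is
$$Y_{n+1}\le\tfrac12Y_n+C_3(\varepsilon+Y_n^2),$$
with $C_3\ge1$ independent of $n$.

Assume $16C_3^2\varepsilon\le1$ and $4C_3\varepsilon\le\delta_T$. By induction, $Y_n\le4C_3\varepsilon$ for all $n$. So the solution is global, $x_n\le4C_3\varepsilon$, and $x_n\to0$. Estimate (13) extends the bound and the decay to all times. Uniqueness follows from Theorem 1. ∎

### 5.3 Proof of Corollary 3

(a) Use case (ii) of Theorem 2 with $\sigma=1/p$. Let $\varepsilon$ be the quantity assumed small. Then $\|U_0^\ell\|_2\le C\varepsilon$, and Bernstein's inequality controls $U_0^\ell$ in $L^4\cap L^p$.

For $j\ge0$, interpolation between $L^2$ and $L^p$ gives
$$\|\Delta_ja_0\|_4+2^{-j}\|\Delta_jm_0\|_4\le C\varepsilon\,2^{-j/(p-2)} .$$
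Since $1/(p-2)>\sigma$, we get $\|U_0\|_{\mathcal X}\le C\varepsilon$.

(b) Use case (i) with $\sigma=d/p$, so that $\mathcal X=\mathbb X_p$. Since $\gamma<d/(2q)$, Bernstein's inequality gives $\|U_0^\ell\|_p\le C\|U_0^\ell\|_{\dot B^\gamma_{q,1}}$. Hence $\|U_0\|_{\mathcal X}$ is small.

In both cases, $\partial_tm$ is the divergence of an element of $L^1_{\rm loc}([0,\infty);B^{d/p}_{p,1})$. Therefore $U$ is also continuous with values in $\dot{\mathbb X}_p$. ∎

## 6. Proof of Theorem 4

Constants denoted by $C$ are independent of the parameters $\epsilon$, $n$ and $N$ introduced below.

**The data.** Fix a nonzero $w_0\in C_c^\infty$ with $0\le w_0\le1$. The Fourier transform of $w_0^2$ is analytic and not identically zero, so
$$2c_0:=\|\Delta_0\partial_2(w_0^2)\|_\infty>0 .$$
Put $w=\sum_{k=1}^nw_0(2^k(\cdot-x_k))$. Each function $\Delta_k\partial_2[w_0^2(2^l\cdot)]$ is a Schwartz function. So if the points $x_k$ are far enough apart, the supports are disjoint, $0\le w\le1$, and
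$$2^{-k}\|\Delta_k\partial_2(w^2)\|_\infty\ge c_0\qquad(1\le k\le n). \tag{24}$$
With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, define
$$u_0=\epsilon\nabla^\perp(w\sin Nx_1).$$

Split $w=w'+w''$, where $w'$ is a smooth frequency truncation of $w$ to $|\xi|\le N/3$. Then $w'\sin Nx_1$ is bounded by $C$ and has spectrum in $|\xi|\simeq N$. Also $\|\widehat{w''}\|_1\to0$ as $N\to\infty$. Since $\|f\|_{\dot B^0_{\infty,1}}\le C\|\hat f\|_1$, we get
$$\limsup_{N\to\infty}\|u_0\|_{\dot B^{-1}_{\infty,1}}\le C\epsilon. \tag{25}$$

**The solution up to time $N^{-2}$.** Write $(\rho,u)(t,x)=(\tilde\rho,N\tilde u)(N^2t,Nx)$. Then $(\tilde\rho,\tilde u)$ must solve (1) with pressure $N^{-2}P$, initial density $1$, and initial velocity
$$\tilde u_0(y)=\epsilon\nabla^\perp\big(w(y/N)\sin y_1\big).$$
For large $N$ we have $\|\tilde u_0\|_{W^{1,\infty}}\le C\epsilon$. Since $\tilde u_0$ has compact support, there is a finite $p=p(N)\ge2d$ with
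$$\|\tilde u_0\|_{B^{-1/2}_{p,1}}\le C\|\tilde u_0\|_p\le C\epsilon .$$

For small $\epsilon$, Proposition 7 and Remark 8 give a solution on $[0,1]$, with constants independent of $n$ and $N$. After rescaling, it is the unique solution of Theorem 1.

Since $\tilde u_0$ is divergence-free, $a_L=0$ and $v_L=e^{\mu_1(1)\tau\Delta}\tilde u_0$. We have $\|X-\mathrm{id}\|_\infty\le C\epsilon$ and $\|\nabla v_L\|_\infty\le C\epsilon$. So (13) and (14) give
$$\|\tilde\rho-1\|_{L^\infty L^\infty}+\|\tilde u-v_L\|_{L^2L^\infty}\le C\epsilon^2,\qquad \|\tilde u\|_{L^2L^\infty}+\|\nabla\tilde u\|_{L^1L^\infty}\le C\epsilon .$$
Integrate the momentum equation over $[0,1]$ and put $V=\int_0^1\tilde u\,d\tau$. Then
$$\tilde m(1)=\tilde u_0+\mathcal LV-\operatorname{div}\Big(\int_0^1v_L\otimes v_L\,d\tau+R\Big),$$
where $\|V\|_\infty\le C\epsilon$ and $\|R\|_\infty\le C(\epsilon^3+N^{-2})$.

**Inflation.** Fix $w$ and let $N\to\infty$. Uniformly on $[0,1]\times\mathbb R^d$,
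$$v_L(\tau,y)=\epsilon e^{-\mu_1(1)\tau}w(y/N)\cos y_1\,e_2+o(1).$$
Put $c_1=\frac12\int_0^1e^{-2\mu_1(1)\tau}d\tau$. In the original variables,
$$m(N^{-2})=u_0+N^{-1}\mathcal L\big[V(N\cdot)\big]-\operatorname{div}\Big[c_1\epsilon^2w^2(1+\cos2Nx_1)\,e_2\otimes e_2+R'\Big],$$
where $\|R'\|_\infty\le C\epsilon^3+o(1)$.

For fixed $k$, the three functions
$$\Delta_ku_0,\qquad N^{-1}\Delta_k\mathcal L[V(N\cdot)],\qquad \Delta_k\partial_2(w^2\cos2Nx_1)$$
tend to $0$ uniformly as $N\to\infty$. So (24) gives
$$\liminf_{N\to\infty}\sum_{k=1}^n2^{-k}\|\Delta_km(N^{-2})\|_\infty\ge n\big(c_0c_1\epsilon^2-C\epsilon^3\big).$$

Choose $\epsilon$ so small that $c_0c_1\epsilon^2-C\epsilon^3>0$ and the right side of (25) is less than $\delta$. Then choose $n$ large, and finally $N$ large. The theorem follows with $t_*=N^{-2}$. ∎
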